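# Optimal Covariant Codes with Metrological Advantage under Unheralded Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how accurately a code on $N$ spins with a transversal U(1) gate and logical charge range $W$ can correct errors at unknown locations. For the spin-$J$ codes of Lin, Liu, Albert, and Gorshkov, an explicit recovery achieves inaccuracy $O(dW/J)$ against arbitrary errors of weight $d$, and $O(\sqrt{Np}\,W/J)$ against independent noise of strength $p$. For $J=\Theta(N)$ both orders are optimal among all covariant codes, and the tolerable noise rises from $p\lesssim N^{-2}\log^2N$ to any $p=o(1)$. We then show that, under symmetry and coherent-information conditions, Dicke states with random phases attain the metrological lower bound on the inaccuracy, including its constant, at constant noise strength and positive rate. For depolarizing qubits this holds at every rate below the hashing bound.

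---

A finite-dimensional code with a continuous transversal gate cannot correct local errors exactly [1]. The unavoidable inaccuracy grows with the range of the logical charge [2–4]. That range also sets the sensitivity of the code as a probe, so a covariant sensor needs the largest range that the noise allows.

Lin, Liu, Albert, and Gorshkov [5] extended thermodynamic codes [2,6] to arbitrary SU(2) irreducible representations (irreps) and showed that they protect a quantum Fisher information (QFI) superlinear in $N$. Their guarantees cover $O(\log N)$ errors on known sites and, for maximal total spin, polynomially many heralded erasures. For independent errors at unknown locations they require $p\lesssim N^{-2}\log^2N$. They ask whether a nonvanishing expected number of errors can be corrected, and whether recovery can be efficient.

The sharp results known to us for other covariant codes concern erasures. Random codes and reference-frame codes approach the lower bounds [7,8]. Sheng [9] found the exact trace-distance law for one logical qubit under extensive erasure, and Ref. [10] studies charge leakage from thermalizing codes. For other noise, bounds are available for a single depolarizing error [4], for a fixed number of flagged errors [11], and to first order in $p$ with entanglement assistance [12].

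Here we give matching upper and lower bounds for unheralded noise. Theorems 1 and 2 concern the codes of Ref. [5]. They answer its first question, and its second for qubits. Theorem 3 finds the exact leading-order optimum over all covariant codes.

***Codes on an SU(2) ladder—*** Take $N$ spins of fixed size $s$, with total spin operators $Q^a=\sum_j q_j^a$. A *covariant code* is a subspace invariant under $Q^z$. Its *width* $W\ge1$ is the difference between the largest and smallest eigenvalues of $Q^z$ on it. Its inaccuracy under a channel $\mathcal N$ is the worst-case purified distance
$$
\epsilon=\min_{\mathcal R}\max_\psi\sqrt{1-\langle\psi|(\mathcal R\mathcal N\otimes\mathrm{id})(\psi)|\psi\rangle},
$$
where $\psi$ is a pure state of the code and a reference system.

Let $|J,M\rangle$ be the standard basis of any copy of the spin-$J$ irrep, so that $Q^+|J,M\rangle=c_M|J,M+1\rangle$ with $c_M^2=(J-M)(J+M+1)$. The codes of Ref. [5] are
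$$
\mathfrak C=\mathrm{span}\{|J,M\rangle: M=M_{\min},M_{\min}+\Delta,\dots,M_{\max}\}.
$$
They have width $W=M_{\max}-M_{\min}$ and dimension $K=W/\Delta+1$. We assume $|M_{\min}|,|M_{\max}|\le J/2$, which gives $c_M\ge\sqrt3J/2$ for $M_{\min}\le M<M_{\max}$.

Let $V$ be a Stinespring isometry of the noise, with output $\mathsf B$ and environment $\mathsf E$, and put $\psi_M=V|J,M\rangle$. Two lemmas turn an approximate ladder operator on $\mathsf B$ into a recovery.

**Lemma 1.** *Let $A=U|A|$ act on $\mathsf B$, with $U$ unitary. If $\|AV-VQ^+\|\le\kappa$ and $\|A^\dagger V-VQ^-\|\le\kappa$, then $\|\psi_{M+1}-U\psi_M\|\le2\kappa/c_M$.*

**Lemma 2.** *Suppose also that orthogonal projectors $P_M$ on $\mathsf B$, one for each code word, sum to the identity and satisfy $\|(1-P_M)\psi_M\|^2\le\tau$. Apply the isometry*
$$
T=\sum_M|M\rangle\otimes U^{-(M-M_{\min})}P_M \tag{1}
$$
*and keep the first register. This recovers $\mathfrak C$ with*
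$$
\epsilon\le\frac{2\kappa W}{\sqrt3\,J}+\sqrt{2K\tau}.
$$

The proofs are in Supplemental Material S2. Lemma 1 uses the Sylvester-equation argument familiar from perturbation theory of polar factors [13]. Equation (1) is in the spirit of number-phase codes [14], and other collective recoveries for symmetric spin codes appear in Refs. [15,16].

***Inaccuracy under generic errors—*** Say that a channel has *weight $d$* if its Kraus operators lie in the linear span of operators acting on at most $d$ sites. This allows coherent superpositions of error locations. For approximate codes, protection against such a span does not follow from protection against its generators [17].

**Theorem 1.** *(a) If $\Delta\ge4sd+1$, a single recovery corrects $\mathfrak C$ against every channel of weight $d$, with*
$$
\epsilon\le 5sdW/J .
$$
*For noise on $d$ known sites, $\Delta\ge2sd+1$ suffices.*

*(b) For every covariant code of width $W$ there is a channel of weight $d$ with*
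$$
\epsilon\ge\sin\min\Big\{\frac{dW}{4sN},\frac\pi8\Big\}.
$$

See S3 for the proof. Part (b) borrows the polynomial viewpoint of quantum counting [18].

Theorem 1 of Ref. [5] gives $O(\sqrt d\,(2s+1)^d\sqrt{W/J})$ on known sites. Part (a) removes the exponential factor, squares the small parameter $W/J$, and needs no location information. Up to $d=o(\sqrt J)$ errors are now correctable. By (b), the order $dW/N$ reached at $J=\Theta(N)$ cannot be improved.

In this recovery, $P_M$ rounds $Q^z$ and $U$ shifts $M$ cyclically within each irrep. For qubits it therefore consists of the efficient Schur transform [19] followed by arithmetic.

***Inaccuracy under independent noise—*** Independent errors add in quadrature, which replaces $d$ by $\sqrt{Np}$.

**Theorem 2.** *Let $\mathcal N=\bigotimes_j\mathcal N_j$, where the known single-spin channels $\mathcal N_j$ satisfy $\|\mathcal N_j-\mathrm{id}\|_\diamond\le2p$ and $0<p\le1/4$. Then $\mathfrak C$ has*
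$$
\epsilon\le\frac{11s\sqrt{Np}\;W}{J}+2\sqrt K\exp\Big(-\min\Big\{\frac{\Delta^2}{960s^2Np},\frac{\Delta}{24s}\Big\}\Big).
$$

The proof is in S4. With $J=sN$ and $W=\Delta=\lceil\sqrt N\rceil$, the inaccuracy vanishes whenever $p\to0$, however slowly. The expected number of errors may thus be any $o(N)$.

More generally, let $J\sim N^a$, $W\sim N^b$, and $Np\sim N^c$ with $c\ge0$, and take $\Delta$ to be a large multiple of $\sqrt{Np\log N}+\log N$. Then
$$
\epsilon=O(N^{b+c/2-a})\to0\qquad\text{for } c<2\min\{b,a-b\},
$$
with $(b-c/2-o(1))\log_2N$ logical qubits. Reference [5] obtained this exponent only for heralded erasures with $J=sN$ and $c\le b$, and with $(b-c)\log_2N$ logical qubits.

***Optimal inaccuracy of covariant codes—*** Now let $\mathcal N=\mathcal N_1^{\otimes N}$, where $\mathcal N_1$ has Stinespring isometry $V_1$. Define
$$
\mathfrak F=4\inf\{\|gV_1-V_1q^z\|^2:\ V_1^\dagger gV_1=q^z\}, \tag{2}
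$$
with $g$ Hermitian on the environment. The QFI of every noisy probe is at most $N\mathfrak F$ [20]. The same quantity limits covariant codes.

**Proposition 1** (Ref. [4]; see also Ref. [3])**.** *Every covariant code of width $W$ obeys*
$$
\epsilon^2\ge\frac12\Big[1-\Big(1+\frac{W^2}{N\mathfrak F}\Big)^{-1/2}\Big].
$$

We include a short proof in S5. For erasure with probability $p$, take $g=q^z/p$ on the erased spin and $g=0$ otherwise. This gives $\mathfrak F\le4s^2(1-p)/p$. Replacing erased spins by a fixed state yields a channel covered by Theorem 2 and cannot lower $\epsilon$. Hence the order $W\sqrt{p/N}$ in Theorem 2 is optimal at $J=\Theta(N)$.

To attain the constant we use different code words. Call $\mathcal N_1$ *admissible* if:

1. $\mathfrak F<\infty$.
2. Conjugating its input by $Z=e^{2\pi iq^z/(2s+1)}$ is equivalent to conjugating its output by some unitary.
3. $\mathcal N_1(|m\rangle\langle m+1|)\ne0$ for $-s\le m<s$.

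Condition 2 holds for all U(1)-covariant channels and all Pauli channels.

Let $\omega_m$ be the environment state produced by the input $|m\rangle$. For a distribution $\mu$ on the levels, set
$$
\mathfrak F_\mu=4\min\Big\{\sum_m\mu_m\mathrm{Tr}[\omega_m(g-m)^2]:\ \mathrm{Tr}(\omega_mg)=m\ \text{ for all } m\Big\}. \tag{3}
$$
Put $\rho_\mu=\sum_m\mu_m|m\rangle\langle m|$, and let $I_c(\mu)=S(\mathcal N_1(\rho_\mu))-S(\sum_m\mu_m\omega_m)$ be its coherent information in bits.

The *type* $k=(k_m)$ of a basis string counts the spins in each level. Write $\omega[k]$ for the environment state produced by a uniformly random string of type $k$.

**Lemma 3.** *Let $\mathcal N_1$ be admissible, let $\mu$ have full support, and let $W\to\infty$ with $W=o(N)$. There are $W+1$ consecutive charges $M$, types $k(M)=N\mu+o(N)$ of charge $M$, and a state $\tilde\omega$ such that every $\omega[k(M)]$ lies within Bures distance $(1+o(1))W/(2\sqrt{N\mathfrak F_\mu})$ of $\tilde\omega$.*

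Our code words superpose the strings of type $k(M)$ with random phases. At rates below $I_c(\mu)$, the environment receives only $\omega[k(M)]$, up to an exponentially small error.

**Theorem 3.** *Let $\mathcal N_1$ be admissible, and let $W\to\infty$ with $W=o(N)$.*

*(a) If $\mu$ has full support and $0\le R<I_c(\mu)$, there are covariant codes of width $W$, with dimension at least $2^{RN}$ at each of $W+1$ consecutive charges, such that*
$$
\epsilon\le(1+o(1))\frac{W}{2\sqrt{N\mathfrak F_\mu}}+e^{-\Omega(N)}.
$$
*For $s=1/2$ this also holds for admissible channels that depend on $N$ and tend to the identity, with $I_c(\mu)$ replaced by its limit $H(\mu)$.*

*(b) We have $\max_\mu\mathfrak F_\mu=\mathfrak F$. If $I_c(\mu^*)>R\ge0$ at a maximizer $\mu^*$ and $W=o(\sqrt N)$, the least inaccuracy among all covariant codes of width $W$ and rate at least $R$ is*
$$
\epsilon_{\rm opt}=(1+o(1))\frac{W}{2\sqrt{N\mathfrak F}}. \tag{4}
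$$

The proofs are in S6 and S7. The random-coding step adapts random-phase coding [21], decoupling [22], and expurgation [23]. The exact constant comes from Lemma 3.

For qubit Pauli noise, symmetry and concavity make the uniform distribution a maximizer, and its coherent information is the hashing rate. For example, the depolarizing channel $(1-p)\rho+pI/2$ has $\mathfrak F=2(1-p)^2/[p(3-2p)]$ [20]. For fixed $0<p\le1/4$, $1\ll W\ll\sqrt N$, and any rate below hashing,
$$
\epsilon_{\rm opt}=(1+o(1))\,\frac{W}{1-p}\sqrt{\frac{p(3-2p)}{8N}} .
$$

For amplitude damping of strength $0<\gamma<1/2$, an excited population $t\in(0,1)$ gives $\mathfrak F_\mu=4t(1-\gamma)/\gamma$ and $I_c=h((1-\gamma)t)-h(\gamma t)>0$, where $h$ is the binary entropy. Letting $t\to1$ in (a) gives Eq. (4) with $R=0$.

***Metrological advantage—*** Let the probe be an equal superposition of two code states whose charges differ by $W$. It acquires the signal through $e^{-i\theta Q^z}$ and then suffers the noise.

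**Corollary 1.** *If $\epsilon^2\le1/2$, the noisy probe has QFI at least $(1-2\epsilon^2)^2W^2$.*

The proof is in S8. The relative QFI loss is at most $4\epsilon^2$, compared with $4\epsilon$ in Ref. [5]. Combined with the erasure bound of that work, this proves a relative loss $O(N^{2b+c-2})$, the exponent observed there numerically.

In Theorem 2, take $J=sN$ and $W=\Delta=\lfloor\sqrt{N/p}/50\rfloor$. Then $\epsilon\le0.22+o(1)$ whenever $1/N\le p=o(1)$, so the QFI is $\Omega(N/p)$. This is superlinear in $N$ and has the order of the upper bound $N\mathfrak F$ for erasure and qubit depolarizing noise.

Dedicated probes are already known to reach that order [24]. Here the entire code space is protected as well. For depolarizing qubits with $Np=N^c$, $0\le c<1$, and $1/2<b<1-c/2$, Theorem 3(a) gives codes of any rate below one. They have QFI $(1-o(1))N^{2b}$ and the optimal inaccuracy $(1+o(1))\sqrt{3/8}\,N^{b+c/2-1}$.

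***Discussion—*** Within the ranges above, $d$ adversarial errors force an inaccuracy of order $dW/N$, while $d$ independent errors force only $\sqrt d\,W/N$. The SU(2) codes attain both orders. Randomizing the phases of Dicke states gives the exact constant, a positive rate, and tolerance of constant noise.

Our bounds assume one round of noise and an ideal recovery. We claim optimality of Theorems 1 and 2 only for $J=\Theta(N)$. The codes of Theorem 3 come without an efficient decoder, and we have not determined the optimal constant for bounded $W$ or for noise violating condition 2.

---

# Supplemental Material

Section S1 collects definitions and elementary facts. Sections S2–S4 treat the SU(2) codes, S5 proves the lower bound for independent noise, S6 and S7 attain it, and S8 bounds the QFI.

## S1. Definitions and elementary facts

Unlabelled norms are operator or vector norms, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm. The fidelity is $f(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$, and the Bures distance is $\mathcal B=\sqrt{2-2f}$.

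By Uhlmann's theorem, $\mathcal B$ is the least distance between purifications, one of which may be fixed. Its square is jointly convex and at most $\|\rho-\sigma\|_1$. A smooth path of constant support with QFI at most $I$ has Bures speed at most $\sqrt I/2$ [25].

**Fact A.** *Let $\iota$ be the encoding isometry and $T$ an isometry on $\mathsf B$. If $\|TV\iota-\mathbb 1\otimes\Omega\|\le\delta$ for some vector $\Omega$, not necessarily normalized, then $\epsilon\le\delta$.*

For any input $\psi$, with its reference, the output is a unit vector within $\delta$ of $\psi\otimes\Omega$. Its component in the range of $1-|\psi\rangle\langle\psi|$ therefore has norm at most $\delta$. That norm is the purified distance.

**Fact B.** *If two orthogonal code states produce environment states of fidelity $f$, then $\epsilon^2\ge(1-f)/2$.*

Let $\varphi_0,\varphi_1$ be the images of these states $|0\rangle,|1\rangle$ under the dilated noise and recovery. For a Bell input, the squared recovery fidelity is
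$$
\tfrac14\big\|\langle0|\varphi_0+\langle1|\varphi_1\big\|^2\le\tfrac12+\tfrac12\big|\langle\varphi_0|\,(|0\rangle\langle1|\otimes\mathbb 1)\,|\varphi_1\rangle\big|\le\tfrac12(1+f).
$$
The last step is Uhlmann's theorem, since $|0\rangle\langle1|$ is a contraction acting outside $\mathsf E$.

**Fact C.** *Let $V=\bigotimes_jV_j$. Suppose $V_j^\dagger a_jV_j=q_j$, and put $D_j=a_jV_j-V_jq_j$. Then*
$$
D_j^\dagger D_j=V_j^\dagger a_j^\dagger a_jV_j-q_j^\dagger q_j,\qquad
\Big\|\sum_ja_jV-V\sum_jq_j\Big\|^2\le\sum_j\|D_j\|^2 .
$$

Both statements follow by expansion. Cross terms between different sites vanish because $V_j^\dagger D_j=0$.

## S2. Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* The vectors
$$
\xi=A\psi_M-c_M\psi_{M+1},\qquad\eta=A^\dagger\psi_{M+1}-c_M\psi_M
$$
have norm at most $\kappa$. Since $U^\dagger A=|A|$ and $A^\dagger=|A|U^\dagger$,
$$
(|A|+c_M)(U^\dagger\psi_{M+1}-\psi_M)=\eta-U^\dagger\xi .
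$$
The operator $|A|+c_M$ has an inverse of norm at most $1/c_M$, which gives the claim. ∎

*Proof of Lemma 2.* Put $\varphi_M=U^{-(M-M_{\min})}\psi_M$ for every ladder value between $M_{\min}$ and $M_{\max}$. By Lemma 1, consecutive vectors differ by at most $\delta=4\kappa/(\sqrt3J)$. Interpolate linearly in $M$, and let $\Omega$ be the value at the midpoint. Then $\|\varphi_M-\Omega\|\le W\delta/2$.

The map $|M\rangle\mapsto|M\rangle\otimes(\varphi_M-\Omega)$ has orthogonal columns, so its norm is at most $W\delta/2$. For each code word,
$$
\big\|T\psi_M-|M\rangle\otimes\varphi_M\big\|^2=2\|(1-P_M)\psi_M\|^2\le2\tau .
$$
The map with these differences as columns has Hilbert–Schmidt norm at most $\sqrt{2K\tau}$. Add the two bounds and apply Fact A. ∎

## S3. Proof of Theorem 1

*(a)* Conjugating a $d$-local operator by $e^{i\theta Q^x}$ produces only integer frequencies of modulus at most $2sd$. Hence each matrix element of $e^{i\theta Q^x}Ve^{-i\theta Q^x}$ between unit vectors is a trigonometric polynomial of degree at most $2sd$, bounded by one.

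Bernstein's inequality [26] bounds the derivative of such a polynomial by its degree. Thus $\|Q^xV-VQ^x\|\le2sd$, and likewise for $Q^y$. Lemma 1 applies with $A=Q^+$ and $\kappa=4sd$.

The noise changes $Q^z$ by at most $2sd<\Delta/2$, so rounding $Q^z$ to the nearest code value gives $\tau=0$. Lemma 2 yields $\epsilon\le8sdW/(\sqrt3J)\le5sdW/J$. Neither $U$ nor $P_M$ depends on the channel.

If the sites are known, first reset them to $|s\rangle$. The combined channel has weight $d$ and shifts $Q^z$ by an amount in $[0,2sd]$. These windows are disjoint for $\Delta\ge2sd+1$, so again $\tau=0$.

*(b)* Put $y_j=q_j^z/s$ and $y=N^{-1}\sum_jy_j$. The code contains eigenstates of $y$ with eigenvalues $y_*$ and $y_*+W/(sN)$. Define
$$
\alpha=\arcsin\frac{W}{2sN},\qquad r=\min\Big\{d,\Big\lfloor\frac{\pi}{2\alpha}\Big\rfloor\Big\},\qquad
P(y)=\sin^2\Big(r\arcsin\frac{y-y_*}{2}\Big).
$$
In terms of the Chebyshev polynomial $T_r$, we have $P=\frac12[1-T_r(1-(y-y_*)^2/2)]$. So $P$ has degree $2r$, and $0\le P\le1$ on $[-1,1]$.

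Lukács's theorem [26] writes any polynomial of degree $2r$ that is nonnegative on $[-1,1]$ as $F^2+(1-y^2)G^2$, with real $F,G$ of degrees at most $r$ and $r-1$. Moreover,
$$
1-y^2=\frac1N\sum_j\big[(1-y_j^2)+(y_j-y)^2\big].
$$
Thus $P(y)$ is the sum of the squares of the Hermitian operators
$$
F(y),\qquad N^{-1/2}G(y)\sqrt{1-y_j^2},\qquad N^{-1/2}G(y)(y_j-y).
$$
Each lies in the span of $r$-local operators. Decompose $1-P(y)$ in the same way. The two families together are the Kraus operators of a channel of weight $d$.

The environment can measure which family occurred. The first has probabilities $0$ and $\sin^2r\alpha$ on the two code states, so $f\le\cos r\alpha$. Fact B gives $\epsilon\ge\sin(r\alpha/2)$. Finally, $r\alpha\ge\min\{d\alpha,\pi/4\}$ and $\alpha\ge W/(2sN)$. ∎

## S4. Proof of Theorem 2

*Ladder operator.* By duality, $\|\mathcal N_j^\dagger(X)-X\|\le2p\|X\|$ for all $X$, so $\mathcal N_j^\dagger$ is invertible. For a single-site operator $q$, define $\tilde q=(\mathcal N_j^\dagger)^{-1}(q)$. This map preserves adjoints and satisfies $\|\tilde q\|\le2\|q\|$ and $\|\tilde q-q\|\le4p\|q\|$.

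With $D=\tilde qV_j-V_jq$, Fact C gives
$$
\|D\|^2\le2p\|\tilde q\|^2+\|\tilde q^\dagger\tilde q-q^\dagger q\|\le20p\|q\|^2 .
$$
Since $\|q^\pm\|\le2s$, Lemma 1 applies to $A=\sum_j\tilde q_j^+$ with $\kappa^2=80s^2Np$.

*Charge readout.* Take $q=q^z$ and $Y_j(\theta)=e^{\theta\tilde q}V_je^{-\theta q}$, with $|\theta|\le1/(6s)$. Then $Y_j'=e^{\theta\tilde q}De^{-\theta q}$, so
$$
\|Y_j-V_j\|\le e^{1/2}|\theta|\,\|D\| .
$$
Using $V_j^\dagger e^{\theta\tilde q}=e^{\theta q}Y_j^\dagger$ and $V_j^\dagger D=0$, we find
$$
V_j^\dagger Y_j'=e^{\theta q}(Y_j-V_j)^\dagger De^{-\theta q}.
$$
Integration gives $\|V_j^\dagger(Y_j-V_j)\|\le\frac12e^{5/6}\theta^2\|D\|^2$. Expanding $Y_j^\dagger Y_j$ now yields
$$
\|Y_j\|^2\le1+(e^{5/6}+e)\theta^2\|D\|^2\le\exp(120s^2p\,\theta^2).
$$

For $\tilde Q=\sum_j\tilde q_j^z$, it follows that
$$
\langle\psi_M|e^{2\theta(\tilde Q-M)}|\psi_M\rangle=\Big\|\bigotimes_jY_j\,|J,M\rangle\Big\|^2\le\exp(120s^2Np\,\theta^2).
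$$
Let $P_M$ round $\tilde Q$ to the nearest code value. Markov's inequality with $|\theta|=\min\{\Delta/(240s^2Np),1/(6s)\}$, applied to both tails, gives
$$
\tau\le2\exp\Big(-\min\Big\{\frac{\Delta^2}{480s^2Np},\frac\Delta{12s}\Big\}\Big).
$$
Insert $\kappa$ and $\tau$ in Lemma 2 and use $2\sqrt{80/3}<11$. ∎

## S5. Proof of Proposition 1

Take $g$ feasible in Eq. (2), and set $G=\sum_jg_j$ and $\sigma^2=N\|gV_1-V_1q^z\|^2$. By Fact C, on any input of charge $M$ the observable $G$ has mean $M$ and variance at most $\sigma^2$.

Choose code states of charges $M$ and $M+W$. Let $\varphi_0,\varphi_1$ purify their environment states with $\langle\varphi_0|\varphi_1\rangle=f$. Then
$$
Wf=\langle\varphi_0|(G-M)|\varphi_1\rangle-\langle\varphi_0|(G-M-W)|\varphi_1\rangle\le2\sigma\sqrt{1-f^2},
$$
because $(G-M)\varphi_0\perp\varphi_0$ and $(G-M-W)\varphi_1\perp\varphi_1$. Optimizing over $g$ gives $f\le(1+W^2/(N\mathfrak F))^{-1/2}$. Apply Fact B. ∎

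## S6. Proof of Lemma 3

We connect the states $\omega[k(M)]$ by a smooth path of optimal speed, and use Lemma 1 to bound the cost of reaching that path.

*Step 1: the direction.* Let $v=\mathfrak F_\mu/4$. A feasible $g$ in Eq. (2) is feasible in Eq. (3), so $v<\infty$. The minimum is attained, since the objective is a nonnegative quadratic on an affine space.

Condition 3 gives
$$
f_m:=f(\omega_m,\omega_{m+1})=\|\mathcal N_1(|m\rangle\langle m+1|)\|_1>0 .
$$
Hence $v>0$, since $v=0$ would make the $\omega_m$ mutually orthogonal.

At a minimizer $g$, Lagrange multipliers provide real numbers $x_m$ with
$$
\sum_mx_m\omega_m=\sum_m\mu_mY_m,\qquad Y_m=\frac{\{g-m,\omega_m\}}{2v}. \tag{S1}
$$
Tracing against $\mathbb 1$ and against $g$ gives $\sum_mx_m=0$ and $\sum_mmx_m=1$.

Put $\bar M=N\sum_mm\mu_m$, and choose $W+1$ consecutive charges with $|M-\bar M|\le W/2+1$. The real vector $N\mu+(M-\bar M)x$ has total $N$ and charge $M$. Round it to a type, then move $O(1)$ spins between adjacent levels to restore the charge. This defines $k(M)$.

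*Step 2: neighboring types.* Let $k'$ arise from $k$ by moving one spin from level $m$ to $m+1$. Condition on the positions and values of the spins in all other levels. These have the same distribution for both types, so joint convexity reduces the problem to the remaining $k_m+k_{m+1}$ sites.

Choose purifications $\phi_0,\phi_1$ of $\omega_m,\omega_{m+1}$ with overlap $f_m$. Applying $|b\rangle\mapsto|b\rangle\otimes\phi_b$ to every qubit of two adjacent Dicke states purifies the two conditional environment states.

On these qubits use $a_j=|1\rangle\langle0|/f_m$. Fact C, applied to $a_j$ and its adjoint, gives $\kappa^2\le N(f_m^{-2}-1)$. The ladder coefficient is $\sqrt{k_m(k_{m+1}+1)}$, so Lemma 1 yields
$$
\mathcal B(\omega[k],\omega[k'])^2\le\frac{4N(f_m^{-2}-1)}{k_m(k_{m+1}+1)} .
$$
Let $\zeta=\max_m(f_m^{-2}-1)$. Any two types $k,k'=N\mu+o(N)$ are joined by $O(\|k-k'\|_1)$ such moves. The triangle inequality therefore gives
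$$
\mathcal B(\omega[k],\omega[k'])=O\big(\|k-k'\|_1\sqrt{\zeta/N}\big). \tag{S2}
$$

*Step 3: the path.* Choose an integer $n$ with $W\ll n\ll\min\{W^2,N\}$, and a type $k^0=(N-n)\mu+O(1)$ on $N-n$ sites. For $|u|\le W/2+1$, the vector $\mu^u=\mu+ux/n$ is a distribution with entries bounded away from zero once $N$ is large.

Let $l$ have the multinomial law $P_n$ of $n$ samples from $\mu^u$, and define
$$
\tilde\omega_u=\mathbb E\,\omega[k^0+l]=\mathrm{Sym}\Big(\omega[k^0]\otimes\Big(\sum_m\mu_m^u\omega_m\Big)^{\otimes n}\Big).
$$
Here Sym averages over permutations of the sites. At $u=M-\bar M$ we have $\mathbb E\|k^0+l-k(M)\|_1^2=O(n)$. Convexity of $\mathcal B^2$ and Eq. (S2) give
$$
\mathcal B(\tilde\omega_{M-\bar M},\omega[k(M)])=O\big(\sqrt{n\zeta/N}\big)=o\big(W\sqrt{\zeta/N}\big). \tag{S3}
$$

*Step 4: the speed.* Let $e_m$ be the type of one spin in level $m$. Differentiate $\tilde\omega_u$, insert Eq. (S1), and use $P_{n-1}(l-e_m)=P_n(l)\,l_m/(n\mu_m^u)$. With $k=k^0+l$, this gives
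$$
\partial_u\tilde\omega_u=\mathbb E\sum_m\frac{\mu_ml_m}{n\mu_m^u}\,\mathrm{Sym}\big(Y_m\otimes\omega[k-e_m]\big).
$$
Draw a uniform string $z$ of type $k$, and write $\omega_z=\bigotimes_j\omega_{z_j}$. The factor $Y_m$ is equally likely to occupy each of the $k_m$ sites with $z_j=m$. Hence
$$
\partial_u\tilde\omega_u=\mathbb E\,\tfrac12\{L_z,\omega_z\},\qquad
L_z=\sum_j\lambda_{z_j}(g_j-z_j),\qquad
\lambda_m=\frac{\mu_m}{vk_m}\,\frac{l_m}{n\mu_m^u}.
$$

For Hermitian $X$, Cauchy–Schwarz gives
$$
|\mathrm{Tr}\,X\partial_u\tilde\omega_u|^2\le\mathrm{Tr}(X^2\tilde\omega_u)\;\mathbb E\,\mathrm{Tr}(L_z^2\omega_z).
$$
Taking $X$ to be the symmetric logarithmic derivative shows that the last factor bounds the QFI of the path.

The terms of $L_z$ are independent and centered in $\omega_z$. Also $k_m\ge k_m^0=(1-o(1))N\mu_m$ and $\mathbb E[l_m^2]/(n\mu_m^u)^2=1+O(1/n)$. Therefore, uniformly in $u$,
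$$
\mathbb E\,\mathrm{Tr}(L_z^2\omega_z)=\sum_m\mathbb E[k_m\lambda_m^2]\,\mathrm{Tr}[\omega_m(g-m)^2]\le\frac{1+o(1)}{Nv}.
$$
The path has constant support, so
$$
\mathcal B(\tilde\omega_u,\tilde\omega_0)\le(1+o(1))\frac{W}{4\sqrt{Nv}} .
$$
Together with Eq. (S3), this proves the lemma with $\tilde\omega=\tilde\omega_0$. ∎

*Weak qubit noise.* For an $N$-dependent channel, the argument needs only $x=O(1)$ and $\zeta=O(1/v)$. For qubits, the two constraints on $x$ force $x=(-1,1)$.

To bound $\zeta$, let $P_0,P_1$ be the outcome distributions of a projective measurement attaining the fidelity $f$ of the two environment states. Put
$$
\chi=\sum\frac{(P_1-P_0)^2}{P_1+P_0}\ge\sum\big(\sqrt{P_1}-\sqrt{P_0}\big)^2=2(1-f).
$$
The observable with values $(P_1-P_0)/[\chi(P_1+P_0)]$ has means differing by one in the two states, and both variances are at most $1/\chi$. After a constant shift it is feasible in Eq. (3), so $v\le1/[2(1-f)]$. If the channel tends to the identity, then $f\to1$ and $\zeta=f^{-2}-1=O(1/v)$.

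## S7. Proof of Theorem 3

*(a) Random code words.* Let $K_0=2\lceil2^{RN}\rceil$ and $K=(W+1)K_0$. Take a logical space $\mathsf L=\bigoplus_M\mathsf L_M$ with $\dim\mathsf L_M=K_0$. Let $\mathcal T_M$ be the set of strings of type $k(M)$. With independent uniform phases, define
$$
\iota_0|M,a\rangle=|\mathcal T_M|^{-1/2}\sum_{z\in\mathcal T_M}e^{i\vartheta_{Maz}}|z\rangle,\qquad
\Gamma=K^{-1/2}\sum_{M,a}|M,a\rangle_{\mathsf C}\otimes V\iota_0|M,a\rangle .
$$
Here $\mathsf C$ is a reference system. The vector $\Gamma$ is normalized, and its mean marginal is
$$
\mathbb E\,\Gamma_{\mathsf{CE}}=K^{-1}\sum_{M,a}|M,a\rangle\langle M,a|\otimes\omega[k(M)] .
$$

*Decoupling.* Fix $0<\gamma<(I_c-R)/2$. Let $S_{\mathsf B},S_{\mathsf E}$ be the single-site output and environment entropies for the input $\rho_\mu$. The usual frequency-typical projectors $\Pi_{\mathsf B},\Pi_{\mathsf E}$ fail with probability $e^{-\Omega(N)}$ on the input $\rho_\mu^{\otimes N}$, and satisfy
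$$
\mathrm{rank}\,\Pi_{\mathsf E}\le2^{N(S_{\mathsf E}+\gamma)},\qquad
\|\Pi_{\mathsf B}\,\mathcal N_1(\rho_\mu)^{\otimes N}\Pi_{\mathsf B}\|\le2^{-N(S_{\mathsf B}-\gamma)} .
$$
These estimates are uniform over channels of fixed dimensions.

The uniform distribution on $\mathcal T_M$ is $\mu^{\otimes N}$ conditioned on an event of probability $e^{-o(N)}$. Its density operator is thus at most $e^{o(N)}\rho_\mu^{\otimes N}$. It follows that $\Gamma'=\Pi_{\mathsf B}\Pi_{\mathsf E}\Gamma$ satisfies $\mathbb E\|\Gamma-\Gamma'\|^2=e^{-\Omega(N)}$.

Write $\Gamma'=\sum_te^{i\vartheta_t}w_t$ with $t=(M,a,z)$, and let $w_t^{\mathsf B}$ be the marginal of $w_t$ on $\mathsf B$. The random variables $e^{i(\vartheta_t-\vartheta_{t'})}$, $t\ne t'$, are orthonormal, so
$$
\mathbb E\|\Gamma'_{\mathsf{CE}}-\mathbb E\Gamma'_{\mathsf{CE}}\|_2^2
=\sum_{t\ne t'}\mathrm{Tr}(w_t^{\mathsf B}w_{t'}^{\mathsf B})
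\le\Big\|\sum_tw_t^{\mathsf B}\Big\|
\le2^{-N(S_{\mathsf B}-\gamma)+o(N)} .
$$
We used that $\sum_tw_t^{\mathsf B}$ has trace at most one and is bounded by $e^{o(N)}\Pi_{\mathsf B}\,\mathcal N_1(\rho_\mu)^{\otimes N}\Pi_{\mathsf B}$.

These marginals on $\mathsf{CE}$ are supported on a space of dimension $K\,\mathrm{rank}\,\Pi_{\mathsf E}$. Converting to the trace norm gives
$$
\mathbb E\|\Gamma_{\mathsf{CE}}-\mathbb E\Gamma_{\mathsf{CE}}\|_1\le4\,\mathbb E\|\Gamma-\Gamma'\|+2^{N(R-I_c+2\gamma)/2+o(N)}=:\nu .
$$
Thus $\nu=e^{-\Omega(N)}$. Fix phases for which the trace norm is at most $\nu$.

*Worst-case recovery.* Fix a purification $\Omega$ of $\tilde\omega$. By Lemma 3, the states $\omega[k(M)]$ have purifications $\Psi_M$ with
$$
\|\Psi_M-\Omega\|\le\delta:=(1+o(1))\frac W{2\sqrt{N\mathfrak F_\mu}} .
$$
The isometry $\Lambda|M,a\rangle=|M,a\rangle\otimes\Psi_M$ then obeys $\|\Lambda-\mathbb 1\otimes\Omega\|\le\delta$. Applied to half of a maximally entangled state, it gives a purification of $\mathbb E\Gamma_{\mathsf{CE}}$. Uhlmann's theorem supplies an isometry $T$ on $\mathsf B$ such that $X=TV\iota_0-\Lambda$ satisfies $\|X\|_2^2\le K\nu$.

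On each $\mathsf L_M$, at least half of the squared singular values of $X$ are at most $2(W+1)\nu$. Keep the span of the corresponding right singular vectors, which has dimension at least $2^{RN}$. On the direct sum of the retained spaces,
$$
\|X\|\le\nu':=(W+1)\sqrt{2\nu}=e^{-\Omega(N)} .
$$

Since $TV$ and $\Lambda$ are isometries, the restricted $\iota_0$ has singular values within $\nu'$ of one. Its polar part $\iota$ is an isometry with $\|\iota-\iota_0\|\le\nu'$. It preserves charge, because $\iota_0^\dagger\iota_0$ is block diagonal in $M$.

Fact A now gives $\epsilon\le\delta+2\nu'$. Outputs outside the retained logical space can be reset without lowering the fidelity. All the estimates also apply to the weak qubit noise treated at the end of S6.

*(b) The maximum.* If $g$ is feasible in Eq. (2), it is feasible in Eq. (3), and
$$
\mathrm{Tr}[\omega_m(g-m)^2]=\|(gV_1-V_1q^z)|m\rangle\|^2 .
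$$
Hence $\mathfrak F_\mu\le\mathfrak F$.

Conversely, the objective in Eq. (3) is convex in $g$ and linear in $\mu$, which ranges over a compact simplex. For each $\eta>0$, the minimax theorem gives a feasible $g$ all of whose variances are at most $\frac14\max_\mu\mathfrak F_\mu+\eta$.

By condition 2 and uniqueness of the Stinespring dilation, $V_1Z=(Z_{\mathsf B}\otimes Z_{\mathsf E})V_1$ for some unitaries $Z_{\mathsf B},Z_{\mathsf E}$. Each $\omega_m$ commutes with $Z_{\mathsf E}$. Pinching $g$ to the eigenspaces of $Z_{\mathsf E}$ therefore preserves its means and does not increase its variances.

After this pinching, $V_1^\dagger gV_1$ and $V_1^\dagger g^2V_1$ commute with $Z$. They are diagonal because $Z$ has simple spectrum. Thus $V_1^\dagger gV_1=q^z$, and $\|gV_1-V_1q^z\|^2$ is the largest of the variances. Letting $\eta\to0$ gives $\mathfrak F=\max_\mu\mathfrak F_\mu$.

Finally, mix $\mu^*$ with a small weight $\lambda$ of the uniform distribution. The resulting $\mu$ has full support and satisfies $I_c(\mu)>R$ by continuity. Concavity gives $\mathfrak F_\mu\ge(1-\lambda)\mathfrak F$. Apply (a) and let $\lambda\to0$ to obtain the upper bound in Eq. (4). Proposition 1 gives the matching lower bound when $W=o(\sqrt N)$. ∎

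## S8. Proof of Corollary 1

Let $\rho_\theta$ be the noiseless probe. At a working point $\theta_0$, the pure code states $\rho_\pm=\rho_{\theta_0\pm\pi/(2W)}$ are orthogonal. With $Y=\rho_+-\rho_-$, we have $\partial_\theta\rho_\theta=WY/2$ at $\theta_0$.

Let $\mathcal M=\mathcal R\mathcal N$. The definition of $\epsilon$ gives $\pm\mathrm{Tr}[Y\mathcal M(\rho_\pm)]\ge1-2\epsilon^2$. Measuring $Y$ after recovery therefore produces a mean with slope at least $W(1-2\epsilon^2)$ and a variance at most one. The QFI is at least the squared slope divided by the variance [25]. ∎
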